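\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Absolute Monotonicity for Gaussian Random Marked Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
A theorem of Ballani, Kabluchko and Schlather states that the mark covariance
function and the mark correlation function of a centered Gaussian random field,
observed only where it is nonnegative, are absolutely monotone transforms of
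the correlation function of the field. We give a short proof of both
assertions. For the covariance, the Taylor coefficients of order at least two
are integrals of positive functions. For the correlation, the same integral
formula and one division of power series up to order seven reduce the assertion
to Kaluza's sign criterion.

\bigskip
{\bf Classification.} Primary: 60G60, 26A48; secondary: 60G15, 30B10

\section{Introduction}
A spatial quantity can often be observed only on a region that depends on the
quantity itself. Its covariance at two locations is then conditional on both
locations lying in this region. As the condition changes with the pair of
locations, the resulting function need not be positive definite. Ballani,
Kabluchko and Schlather \cite{BKS} introduced random marked sets to describe
such situations, and they found a notable exception: positive definiteness
survives if a centered stationary Gaussian random field is observed where it is
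nonnegative. The reason is the absolute monotonicity of two explicit functions,
$f_0$ for the covariance and $g_0$ for the correlation \cite[Theorem~3]{BKS}.

The only earlier proof known to us is the one in \cite{BKS}. It subtracts two
singular terms from $f_0$ and bounds the second derivative of the remainder on
the unit circle, which takes several pages of numerical estimates. This settles
the Taylor coefficients of order $n\geq30$, and the other thirty are evaluated
one by one. For $g_0$ the same method is said to work, but no details are given.

Like \cite{BKS}, we study the Taylor coefficients by Cauchy's formula. The
estimates are replaced by two facts about signs:

1. On the upper side of the branch cut $(1,\infty)$, the imaginary part of
$f_0$ is positive.

2. On the same side, the imaginary part of $1/(1-g_0)$ changes its sign exactly
once.

\noindent
No numerical work remains for $f_0$. For $g_0$ we need seven coefficients of a
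quotient of two explicit series, which can be checked on a pocket calculator.

The tools are classical. Reading off coefficients from a branch cut goes back
to Stieltjes, and our use of a single sign change is the simplest case of
variation diminishing \cite{Karlin}. The sign criterion for reciprocal series
is due to Kaluza \cite{Kaluza}; see \cite{BVV} for a discussion. Recently,
Deng, Kou and Zhong \cite{DKZ} have combined a branch cut integral,
log-convexity and a few initial coefficients to prove absolute monotonicity
results for elliptic integrals. The density in their integral is positive,
whereas the one that arises from $g_0$ is not.

\bigskip

Section \ref{sec:Gaussian} recalls the model and states the theorem. Section
\ref{sec:Taylor} contains four lemmas on Taylor coefficients. All proofs are
given in Section \ref{sec:Proofs}.

\section{Gaussian random fields exceeding $0$}\label{sec:Gaussian}
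For $\rho\in[-1,1]$ we write
\[
\theta=\arcsin\rho+\tfrac{\pi}{2},\qquad\text{so that}\qquad
\rho=-\cos\theta,\quad\sqrt{1-\rho^2}=\sin\theta .
\]
The two functions of interest are
\begin{align}
f_0(\rho)&=\rho+\frac{\sin\theta}{\theta}
  -\frac{\pi}{2}\,\frac{(1+\rho)^2}{\theta^2},\label{eqn:f}\\
g_0(\rho)&=\frac{\rho\,\theta^2+\theta\sin\theta-\frac{\pi}{2}(1+\rho)^2}
  {\theta^2+\rho\,\theta\sin\theta-\frac{\pi}{2}(1+\rho)^2},\label{eqn:g}
\end{align}
where the values at $\rho=-1$ are understood as limits.

\begin{theorem}[{\cite[Theorem 3]{BKS}}]\label{thm:main}
Both $f_0$ and $g_0$ are absolutely monotone on $[0,1]$. More precisely,
\begin{equation}\label{eqn:series}
f_0(\rho)=\sum_{n=1}^{\infty}a_n\rho^n,\qquad
g_0(\rho)=\sum_{n=1}^{\infty}b_n\rho^n,\qquad\rho\in[-1,1],
\end{equation}
with $a_n>0$ and $b_n>0$ for all $n\geq1$.
\end{theorem}

Thus the derivatives of all orders are nonnegative on $[0,1]$. At $\rho=1$ they
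have to be read as limits from the left, which may be $+\infty$.

Now let $Z$ be a continuous Gaussian random field on $\RR^d$ with mean $0$,
variance $1$ and covariance $R(\|x-y\|)$. Its mark covariance function
$\mathrm{cov}(r)$ and its mark correlation function $\mathrm{cor}(r)$ are the
covariance and the correlation of $Z(x)$ and $Z(y)$, $\|x-y\|=r$, given that
both values are nonnegative. They equal $f_0(R(r))$ and $g_0(R(r))$,
respectively \cite[Theorem~2]{BKS}. This interpretation is not needed in the
proofs, but it explains the interest in the following consequence.

\begin{corollary}[{\cite[Corollary 1]{BKS}}]\label{cor:posdef}
The functions $f_0(R(\|\cdot\|))$ and $g_0(R(\|\cdot\|))$ are positive definite
on $\RR^d$.
\end{corollary}

\section{Taylor coefficients at $0$}\label{sec:Taylor}
It is convenient to integrate in the variable $\theta$, in which all our
functions are meromorphic. The cut $\rho\geq1$ then corresponds to the right
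edge of the strip
\[
S=\{\theta\in\CC:\,0\leq\Re\theta\leq\pi\}.
\]

\begin{lemma}\label{lem:contour}
Let $\Phi$ be an even meromorphic function on $\CC$ which is real on the real
axis, and suppose that $\Phi(\theta)\sin\theta$ has no pole in $S$. Let
$n\geq1$ be such that $\Phi(\theta)=o(\ee^{n|\Im\theta|})$ as
$\theta\to\infty$ in $S$. Then the $n$th Taylor coefficient of
$\rho\mapsto\Phi(\arcsin\rho+\frac{\pi}{2})$ at $0$ equals
\[
\frac{1}{\pi}\int_0^{\infty}\Im\Phi(\pi+\ii t)\,
\frac{\sinh t}{\cosh^{n+1}t}\,\dd t .
\]
\end{lemma}

This lemma is all that is needed for $f_0$. For $g_0$ we pass to a reciprocal
series. A positive sequence $(k_n)_{n\geq0}$ is called \emph{log-convex} if the
ratios $k_{n+1}/k_n$ are nondecreasing.

\begin{lemma}[Kaluza \cite{Kaluza}]\label{lem:Kaluza}
If $(k_n)_{n\geq0}$ is positive and log-convex with $k_0=1$, then, as formal
power series,
\[
\Big(\sum_{n\geq0}k_n\rho^n\Big)^{-1}=1-\sum_{n\geq1}q_n\rho^n
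\qquad\text{with $q_1=k_1$ and $q_n\geq0$ for all $n$.}
\]
\end{lemma}

Put $\beta=1-2/\pi$ and
\[
N=\theta^2+\rho\,\theta\sin\theta-\tfrac{\pi}{2}(1+\rho)^2,\qquad
D=\theta^2-\theta\sin\theta .
\]
The denominator in (\ref{eqn:g}) is $N$ and the numerator is $N-(1-\rho)D$.
Hence, near $\rho=0$,
\begin{equation}\label{eqn:H}
g_0=1-\frac{1}{H},\qquad\text{where}\qquad
H=\frac{N}{(1-\rho)D}=\sum_{n\geq0}h_n\rho^n,\quad h_0=1 .
\end{equation}

\begin{lemma}\label{lem:moments}
There are a number $t_0>0$ and a bounded continuous function $m$ on
$(0,\infty)$, positive on $(0,t_0)$ and negative on $(t_0,\infty)$, such that
\[
h_n=\beta+\int_0^{\infty}\frac{m(t)}{\cosh^n t}\,\dd t,\qquad n\geq1 .
\]
\end{lemma}

The sequence $(h_n)$ is not log-convex. However, the single sign change of $m$
implies that log-convexity persists as soon as it holds at one positive index.
A geometric smoothing removes the defect in the first terms.

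\begin{lemma}\label{lem:logconvex}
All $h_n$ are nonnegative, and the sequence given by $k_0=1$ and
$k_n=h_n+\frac12k_{n-1}$, $n\geq1$, is positive and log-convex.
\end{lemma}

\begin{remark}
One might try to apply Lemma \ref{lem:contour} to $g_0$ itself. Numerically,
however, $N$ has zeros at $\rho\approx1.653\pm0.0005\,\ii$, just off the cut.
Working with $H$ spares us any study of the zeros of $N$, and this observation
is not used below.
\end{remark}

\section{Proofs}\label{sec:Proofs}
Throughout, $c=\cosh t$ and $s=\sinh t$. We have
\begin{equation}\label{eqn:edge}
\rho=-\cos\theta=c,\qquad\sin\theta=-\ii s\qquad\text{for }\theta=\pi+\ii t,
\end{equation}
and
\begin{equation}\label{eqn:growth}
|\cos\theta|\sim|\sin\theta|\sim\tfrac12\ee^{|\Im\theta|}
\qquad\text{as $\theta\to\infty$ in $S$.}
\end{equation}

\subsection{Proof of Lemma \ref{lem:contour}}
The only possible pole of $J(\theta)=\Phi(\theta)\sin\theta/(-\cos\theta)^{n+1}$
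in $S$ is $\pi/2$. The substitution $\rho=-\cos\theta$ shows that the residue
there is the coefficient in question. Integrate $J$ around the rectangle with
vertices $\pm\ii T$ and $\pi\pm\ii T$. The left side contributes nothing because
$J$ is odd. By (\ref{eqn:growth}), the contributions of the horizontal sides
tend to $0$ as $T\to\infty$. By (\ref{eqn:edge}) and
$\Phi(\pi-\ii t)=\overline{\Phi(\pi+\ii t)}$, the right side contributes
\[
\int_{-T}^{T}\Phi(\pi+\ii t)\frac{s}{c^{n+1}}\,\dd t
=2\ii\int_0^T\Im\Phi(\pi+\ii t)\frac{s}{c^{n+1}}\,\dd t .
\]
The residue theorem gives the assertion.\qed

\subsection{Proof of Lemma \ref{lem:Kaluza}}
We recall the standard argument. Comparing coefficients gives
$k_n=\sum_{j=1}^nq_jk_{n-j}$ for $n\geq1$. In particular $q_1=k_1>0$. The
equations for $n$ and $n+1$ yield
\[
q_{n+1}=\sum_{j=1}^nq_jk_{n-j}
\Big(\frac{k_{n+1}}{k_n}-\frac{k_{n-j+1}}{k_{n-j}}\Big),
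\]
which is nonnegative by induction.\qed

\subsection{Proof of Lemma \ref{lem:moments}}
Regard $W=N/D$ as an even meromorphic function of $\theta$. First we show that
it has no pole in $S$. If $\theta=x+\ii y\in S$ satisfies $\theta=\sin\theta$,
then
\[
x=\sin x\cosh y,\qquad y=\cos x\sinh y .
\]
If one of $x,y$ vanishes, so does the other. If neither vanishes, then
$0<x<\pi/2$ and $(\tan x)/x=(\tanh y)/y$, which is impossible since the left
side exceeds $1$ and the right side does not. So $D$ vanishes in $S$ only at
$\theta=0$. There $D\sim\theta^4/6$ and $N=O(\theta^4)$, and the singularity of
$W$ is removable.

Since $W(\pi)=\beta$, the function
\[
\Phi(\theta)=\frac{W(\theta)-\beta}{1+\cos\theta}=H-\frac{\beta}{1-\rho}
\]
is such that $\Phi(\theta)\sin\theta=(W(\theta)-\beta)\tan(\theta/2)$ has no
pole in $S$. By (\ref{eqn:growth}) we have $W=O(\ee^{|\Im\theta|})$, so $\Phi$
remains bounded as $\theta\to\infty$ in $S$. Lemma \ref{lem:contour} now gives
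the formula for $h_n$, $n\geq1$, with the bounded continuous function
$m(t)=\pi^{-1}\Im\Phi(\pi+\ii t)\tanh t$.

It remains to find the sign of $m$. Let $A=\frac{\pi}{2}(1+c)^2/(\pi^2+t^2)$.
At $\theta=\pi+\ii t$ we have
\[
N/\theta=\pi(1-A)+\ii(t+At-cs),\qquad D/\theta=\pi+\ii(t+s),
\]
and therefore
\[
\Im\Phi(\pi+\ii t)=\frac{\Im W(\pi+\ii t)}{1-c}
=\frac{\pi\,\big(s(1+c)-A(2t+s)\big)}{(c-1)\big(\pi^2+(t+s)^2\big)} .
\]
Thus $m(t)$ has the sign of
\begin{align*}
\psi(t)&=2(\pi^2+t^2)s-\pi(1+c)(2t+s)\\
&=2\pi(\pi-3)\,t-\sum_{j=3,5,7,\ldots}
\Big[\pi(2j+1-2\pi)+\big(2^{j-1}\pi-2j(j-1)\big)\Big]\frac{t^j}{j!}.
\end{align*}
Both terms in the square bracket are positive, because $2j+1\geq7>2\pi$ and
$2j(j-1)\leq3\cdot2^{j-1}$ for $j\geq3$. Hence $\psi(t)/t$ decreases strictly
from $2\pi(\pi-3)>0$ to $-\infty$.\qed

\subsection{Proof of Lemma \ref{lem:logconvex}}
For a sequence $x=(x_n)$ consider the polynomials
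\[
Q_n^x(\alpha)=x_{n+2}-2\alpha x_{n+1}+\alpha^2x_n,\qquad\alpha\in\RR .
\]
If $x_n>0$, then $Q_n^x\geq0$ on $\RR$ if and only if
$x_nx_{n+2}\geq x_{n+1}^2$. Let $u=1/\cosh t$ and $u_0=1/\cosh t_0$. By Lemma
\ref{lem:moments} we have $(u-u_0)m(t)\geq0$ and, for $n\geq1$,
\begin{equation}\label{eqn:step-h}
Q_{n+1}^h(\alpha)-u_0Q_n^h(\alpha)=\beta(1-u_0)(1-\alpha)^2
+\int_0^{\infty}u^n(u-\alpha)^2(u-u_0)m(t)\,\dd t\geq0 .
\end{equation}
Furthermore, by the definition of $k_n$,
\begin{equation}\label{eqn:step-k}
Q_n^k=Q_n^h+\tfrac12Q_{n-1}^k,\qquad n\geq1 .
\end{equation}

These two relations leave only the first terms to be inspected. The series of
$\arcsin\rho$ and $\sqrt{1-\rho^2}$ give
\begin{align*}
\theta^2&=\tfrac{\pi^2}{4}+\pi\rho+\rho^2+\tfrac{\pi}{6}\rho^3+\tfrac13\rho^4
+\tfrac{3\pi}{40}\rho^5+\tfrac{8}{45}\rho^6+\tfrac{5\pi}{112}\rho^7
+O(\rho^8),\\
\theta\sin\theta&=\tfrac{\pi}{2}+\rho-\tfrac{\pi}{4}\rho^2-\tfrac13\rho^3
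-\tfrac{\pi}{16}\rho^4-\tfrac{2}{15}\rho^5-\tfrac{\pi}{32}\rho^6
-\tfrac{8}{105}\rho^7+O(\rho^8),
\end{align*}
from which the coefficients $N_n$ of $N$ and $D_n$ of $D$ are read off. The
coefficients $w_n$ of $N/D$ and $h_n$ of $H$ then follow from
\[
D_0w_n=N_n-\sum_{j=1}^nD_jw_{n-j},\qquad h_n=w_0+\dots+w_n .
\]
In the following table the exact values are rounded to the digits shown.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|rccc}
n&N_n&D_n&\multicolumn{1}{c}{w_n}&h_n&k_n&k_n/k_{n-1}\\ \hline
0&\frac{\pi^2}{4}-\frac{\pi}{2}&\frac{\pi^2}{4}-\frac{\pi}{2}
 &1.000000&1.000000&1.000000&\\
1&\frac{\pi}{2}&\pi-1&-0.636620&0.363380&0.863380&0.863\\
2&2-\frac{\pi}{2}&\frac{\pi}{4}+1&0.008014&0.371395&0.803085&0.930\\
3&-\frac{\pi}{12}&\frac{\pi}{6}+\frac13&0.000808&0.372203&0.773745&0.963\\
4&0&\frac{\pi}{16}+\frac13&-0.000204&0.371999&0.758872&0.981\\
5&\frac{\pi}{80}&\frac{3\pi}{40}+\frac{2}{15}
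 &-0.000391&0.371608&0.751044&0.990\\
6&\frac{2}{45}&\frac{\pi}{32}+\frac{8}{45}
 &-0.000404&0.371204&0.746726&0.994\\
7&\frac{3\pi}{224}&\frac{5\pi}{112}+\frac{8}{105}&-0.000375&0.370829&&
\end{array}
\]
We obtain
\[
h_5h_7-h_6^2=h_5(w_7-w_6)-w_6^2>0.37\cdot2\cdot10^{-5}-(5\cdot10^{-4})^2>0 .
\]
So $Q_5^h\geq0$, and (\ref{eqn:step-h}) gives $Q_n^h\geq0$ for all $n\geq5$. In
particular $h_{n+2}=Q_n^h(0)\geq0$ for $n\geq5$. Together with the table, this
shows that all $h_n$ are nonnegative, and hence that all $k_n$ are positive.
The last column is increasing, that is, $Q_n^k\geq0$ for $0\leq n\leq4$. By
(\ref{eqn:step-k}) and induction, $Q_n^k\geq0$ for all $n$.\qed

\subsection{Proof of Theorem \ref{thm:main}}
We begin with $f_0$. Directly from (\ref{eqn:f}) we get $f_0(0)=0$ and
$a_1=f_0'(0)=\beta^2>0$. As a function of $\theta$, the right-hand side of
(\ref{eqn:f}) is even and entire, and it is $O(|\theta|^{-2}\ee^{2|\Im\theta|})$
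as $\theta\to\infty$ in $S$. Lemma \ref{lem:contour} and (\ref{eqn:edge}) yield
\begin{equation}\label{eqn:a_n}
a_n=\int_0^{\infty}\frac{\pi t(1+c)^2-(\pi^2+t^2)s}{(\pi^2+t^2)^2}\,
\frac{s}{c^{n+1}}\,\dd t,\qquad n\geq2 .
\end{equation}
Since $s/(1+c)=\tanh(t/2)\leq t/2$ and $c\geq1+t^2/2$, we have
\[
\pi t(1+c)^2\geq2\pi(1+c)s\geq(4\pi+\pi t^2)s>(\pi^2+t^2)s,\qquad t>0 .
\]
Hence $a_n>0$.

Now we turn to $g_0$. The sequence $(k_n)$ has the generating function
$K=H/(1-\rho/2)$. By Lemmas \ref{lem:Kaluza} and \ref{lem:logconvex} we have
$1/K=1-\sum_{n\geq1}q_n\rho^n$ with $q_n\geq0$ and $q_1=k_1=\beta+\frac12$. So
(\ref{eqn:H}) gives
\[
\Big(1-\frac{\rho}{2}\Big)g_0(\rho)=1-\frac{\rho}{2}-\frac1K
=\beta\rho+\sum_{n\geq2}q_n\rho^n .
\]
Thus $g_0(0)=0$, $b_1=\beta$ and $b_n\geq b_{n-1}/2$ for $n\geq2$. Hence
$b_n>0$.

Finally we check the range of validity of (\ref{eqn:series}). The sequences
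$(a_n)$ and $(h_n)$ are bounded, by (\ref{eqn:a_n}) and Lemma
\ref{lem:moments}. So is $(b_n)$, since $H=1+g_0H$ implies $b_n\leq h_n$. All
three series therefore converge on $(-1,1)$. The functions $f_0$ and $H$ are
real analytic on this interval and thus equal their series. The identity
$(1-\sum_nb_n\rho^n)H=1$ then shows that $H$ has no zero there and that $g_0$
equals its series, too. As $f_0$ and $g_0$ are continuous at $1$, monotone
convergence gives $\sum_na_n=f_0(1)<\infty$ and $\sum_nb_n=g_0(1)<\infty$.
Consequently (\ref{eqn:series}) holds on $[-1,1]$, and termwise differentiation
gives the absolute monotonicity.\qed

\subsection{Proof of Corollary \ref{cor:posdef}}
By Schur's product theorem, every power of $R(\|\cdot\|)$ is positive definite.
This property is preserved under sums with nonnegative coefficients and under
pointwise limits. Since $|R|\leq1$, the assertion follows from
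(\ref{eqn:series}).\qed

\end{document}
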